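\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Xm}{X_{\mathbf m}}
\newcommand{\phim}{|\Phi(1)|}

\title{Minimizers of the sharp-interface two-layer energy via slicing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the sharp-interface energy of a liquid lens on a liquid substrate
in the thin-film approximation. Jachalski, Huth, Kitavtsev, Peschka and Wagner
showed by symmetric rearrangement that its minimizers in a ball are parabolic
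lenses, unique up to translation. We give an elementary proof of this theorem
for all dimensions and all masses. It is an induction on the dimension, in which
each slice of a competitor is compared with the slice of a paraboloid that has
the same mass. The only inequalities needed are $a^2+b^2\ge 2ab$ and the
inequality of arithmetic and geometric means. Existence, uniqueness and the
contact angles all follow from this one estimate.
\end{abstract}

\section{Introduction}

A thin liquid film that does not wet the liquid beneath it breaks up and
collects into lenses. This happens, for example, in polymer bilayers, where the
shape of the lenses carries information about the interfacial tensions. At the
rim of a lens three interfaces meet, and their angles are fixed by the force
balance known as the Neumann triangle.

Dewetting from liquid substrates was analysed by Brochard-Wyart et
al.~\cite{BMR}, and thin-film models for two layers were studied by Kriegsmann
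\& Miksis~\cite{KM} and Pototsky et al.~\cite{PBMT}, among others. For solid
substrates, energy minimizers were investigated by Bertozzi et al.~\cite{BGW}
and parabolic droplets by Otto et al.~\cite{ORS}. Jachalski et al.~\cite{JHKPW}
carried this theory over to two layers. They derived a sharp-interface energy
as a $\Gamma$-limit, and their final theorem, \emph{Minimizer of sharp interface
energy} \cite[Section~5.2]{JHKPW}, determines all its minimizers in a ball.
This theorem is the subject of the present paper.

The proof in \cite{JHKPW} reduces the problem to the thickness of the upper
layer, symmetrizes by the P\'olya--Szeg\H{o} inequality, and refers to
\cite{ORS} and the Euler--Lagrange equation for the remaining radial problem.
Uniqueness then rests on the cases of equality in the P\'olya--Szeg\H{o}
inequality, a delicate matter settled by Brothers \& Ziemer~\cite{BZ}.

The core of the theorem is equivalent to the Saint-Venant inequality for
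torsional rigidity, so any proof of that inequality offers another route.
P\'olya~\cite{Polya} obtained it by symmetrization, and short proofs for planar
domains are given by Makai~\cite{Makai} and Berger~\cite{Berger}. The recent
proof by Guerra et al.~\cite{GMR} holds in all dimensions and combines
regularity of the torsion function, the coarea formula and the isoperimetric
inequality. Huang et al.~\cite{HLXY} treat smooth convex domains by mean
curvature flow. One can also use mass transport, as Cordero-Erausquin et
al.~\cite{CNV} did for a family of Gagliardo--Nirenberg inequalities that has
the Saint-Venant inequality as a limiting case. This requires a transport map,
its Jacobian equation, and an integration by parts at low regularity.

Here we use none of these tools, and we do not need to know in advance that a
minimizer exists. We observe that a slice of a paraboloid is again a
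paraboloid, and that the derivative across the slice is constant on its
support. An induction on the dimension therefore loses nothing. Its step uses
only Fubini's theorem and two inequalities between numbers.

The devices in this argument have well-known antecedents. Induction over slices
is classical for geometric inequalities, see Knothe~\cite{Knothe} and
Bobkov~\cite{Bobkov}, or Friedrich \& Kreutz~\cite[Appendix~B]{FK} for the
$\ell^1$-perimeter. Normalizing by the largest slice is familiar from the work
of Henstock \& Macbeath~\cite{HM} on the Brunn--Minkowski inequality. Our
estimate across the slices is the one used by Modica~\cite{Modica} for phase
transitions, and the quantity that identifies the minimizers is the
$P$-function of Weinberger~\cite{Weinberger}. We have not found their
combination into the proof below in the literature.

After formulating the problem in Section~2, we reduce it to a single layer in
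Section~3, where we also include a short proof of the $\Gamma$-limit. Section~4
contains the slicing argument, and in Section~5 we state and deduce the theorem.

\section{Formulation}

Let $\Omega\subset\R^n$, $n\ge1$, be a bounded Lipschitz domain. We denote by
$h_1$ the height of the liquid-liquid interface and by $h_2$ that of the free
surface. The ratio of their surface tensions is $\sigma>0$, and $\phim>0$ is
the depth of the intermolecular potential. For masses $m_1,m_2>0$ the admissible
interfaces are
\[
\Xm=\Big\{(h_1,h_2)\in H^1(\Omega)^2:\ \int_\Omega h_1=m_1,\
\int_\Omega(h_2-h_1)=m_2,\ h_2\ge h_1\Big\}.
\]
As in \cite{JHKPW}, no sign is imposed on $h_1$. The sharp-interface energy is
\begin{equation}\label{Einf}
E_\infty(h_1,h_2)=\int_\Omega\frac\sigma2|\nabla h_1|^2+\frac12|\nabla h_2|^2
+\phim\,\chi\{h_2>h_1\},
\end{equation}
and it is to be minimized in
\[
X=\{(h_1,h_2)\in\Xm:\ h_2-h_1\in H^1_0(\Omega)\}.
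\]
Functions in $H^1_0(\Omega)$ are extended by zero to $\R^n$. We write $B_s$ for
the ball of radius $s$ about the origin and $\omega_n=|B_1|$.

Besides the chain rule, we use three textbook properties of a function
$h\in H^1(\R^n)$ with bounded support, see e.g.~\cite{EG}. Here
$x=(x',y)\in\R^{n-1}\times\R$, and $\nabla'$ is the gradient in $x'$.
\begin{enumerate}
\item[(S1)] For almost every $y$ the slice $h(\cdot,y)$ lies in
$H^1(\R^{n-1})$ and has gradient $\nabla'h(\cdot,y)$. The function
$y\mapsto\int h(x',y)\,dx'$ has an absolutely continuous representative, with
derivative $\int\p_yh(x',y)\,dx'$.
\item[(S2)] $\nabla h=0$ almost everywhere on $\{h=0\}$.
\item[(S3)] If $|\nabla h|\le L$ almost everywhere, then $h$ has an
$L$-Lipschitz representative. This also holds for $h\in H^1_{\rm loc}(\R^n)$.
\end{enumerate}

\section{Energy functionals and reduction to one layer}

\subsection{Sharp-interface limit}

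We first recall where \eqref{Einf} comes from; nothing later depends on this
subsection. Let $W:[0,\infty)\to[0,\infty]$ be a Borel function with $W(1)=0$,
$W\le1$ on $(1,\infty)$ and $W(r)\to1$ as $r\to\infty$. Let $E_\eps$ be given
by \eqref{Einf} with $\chi\{h_2>h_1\}$ replaced by $W((h_2-h_1)/\eps)$. The
following result is from \cite[Section~5.1]{JHKPW}. We keep the recovery
sequence used there and shorten the lower bound.

\begin{proposition}
As $\eps\to0$, the energies $E_\eps$ $\Gamma$-converge to $E_\infty$ on $\Xm$
with respect to weak convergence in $H^1(\Omega)^2$.
\end{proposition}

\begin{proof}
Let $\eps_k\to0$ and $(h_1^k,h_2^k)\rightharpoonup(h_1,h_2)$. Pass to a
subsequence that realizes the lower limit of the energies and, by Rellich's
theorem, converges almost everywhere. Then $W((h_2^k-h_1^k)/\eps_k)\to1$ almost
everywhere on $\{h_2>h_1\}$. Fatou's lemma and weak lower semicontinuity of the
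gradient terms give the lim-inf inequality.

For the lim-sup inequality keep $h_1$ and replace $h=h_2-h_1$ by
$h_\eps=(1-\eps|\Omega|/m_2)h+\eps$. For small $\eps$ this is admissible and
satisfies $W(h_\eps/\eps)\le\chi\{h>0\}$, and $h_\eps\to h$ strongly in
$H^1(\Omega)$.
\end{proof}

\subsection{Decoupling of the interfaces}

We change variables to the thickness $h=h_2-h_1$ and the weighted mean
$w=(\sigma h_1+h_2)/(\sigma+1)$, so that
\begin{equation}\label{change}
h_1=w-\frac{1}{\sigma+1}\,h,\qquad h_2=w+\frac{\sigma}{\sigma+1}\,h.
\end{equation}
Expanding the squares gives
\begin{equation}\label{squares}
\sigma|\nabla h_1|^2+|\nabla h_2|^2
=(\sigma+1)|\nabla w|^2+\frac{\sigma}{\sigma+1}|\nabla h|^2.
\end{equation}
With the notation
\[
J_\theta(h)=\int_{\R^n}|\nabla h|^2+\theta^2\chi\{h>0\},\qquad
\theta_0=\sqrt{\frac{2(\sigma+1)}{\sigma}\phim},
\]
the energy on $X$ therefore reads
\begin{equation}\label{split}
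E_\infty(h_1,h_2)=\frac{\sigma+1}{2}\int_\Omega|\nabla w|^2
+\frac{\sigma}{2(\sigma+1)}\,J_{\theta_0}(h).
\end{equation}
The constraints decouple as well. They are
\begin{equation}\label{constraints}
h\in H^1_0(\Omega),\quad h\ge0,\quad\int_\Omega h=m_2,
\qquad\text{and}\qquad\int_\Omega w=m_1+\frac{m_2}{\sigma+1}.
\end{equation}
Since $\Omega$ is connected, a pair minimizes $E_\infty$ in $X$ if and only if
$w$ is constant and $h$ minimizes $J_{\theta_0}$ subject to
\eqref{constraints}.

\section{Energy of a single layer via slicing}

\subsection{Parabolic droplets}

In this section we allow $n=0$. Then $\R^0$ is a point of measure $\omega_0=1$,
a function on it is a number, and its gradient is zero.

\begin{definition}
The droplet with contact slope $\theta>0$ and curvature $\kappa>0$ is
\[
P_{\theta,\kappa}(x)=\frac{1}{2\kappa}\big(\theta^2-\kappa^2|x|^2\big)^+,
\qquad x\in\R^n.
\]
Its radius is $\theta/\kappa$ and its mass is
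\begin{equation}\label{mass}
M_n(\theta,\kappa)=\int_{\R^n}P_{\theta,\kappa}
=\frac{\omega_n}{n+2}\,\frac{\theta^{n+2}}{\kappa^{n+1}}.
\end{equation}
\end{definition}

The droplet $P=P_{\theta,\kappa}$ satisfies
\begin{equation}\label{Pfunction}
|\nabla P|^2+2\kappa P=\theta^2\qquad\text{on }\{P>0\}.
\end{equation}
On the same set $-\Delta P=n\kappa$, so that $\int|\nabla P|^2=n\kappa\int P$.
Together with \eqref{Pfunction} this gives
\begin{equation}\label{JP}
J_\theta(P)=\int_{\R^n}2|\nabla P|^2+2\kappa P
=2(n+1)\kappa\,M_n(\theta,\kappa).
\end{equation}

\subsection{Induction on the dimension}

\begin{proposition}\label{key}
Let $n\ge0$ and $\theta,\kappa>0$. Let $h\in H^1(\R^n)$ be non-negative with
bounded support and $\int h=M_n(\theta,\kappa)$. Then
\begin{equation}\label{keyineq}
J_\theta(h)\ge2(n+1)\kappa\int_{\R^n}h=J_\theta(P_{\theta,\kappa}),
\end{equation}
with equality if and only if $h$ is a translate of $P_{\theta,\kappa}$.
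\end{proposition}

\begin{proof}
Translates of $P_{\theta,\kappa}$ give equality by \eqref{JP}. For $n=0$ the
mass condition already says that $h=P_{\theta,\kappa}$. Now let $n\ge1$ and
assume the proposition in dimension $n-1$.

\medskip\noindent\emph{Comparison droplet:}
Let $\mu(y)=\int h(x',y)\,dx'$ be the mass of a slice. By (S1) we may take
$\mu$ absolutely continuous. It has compact support and attains a maximum
$\mu_*>0$. Choose $\beta>0$ with $M_{n-1}(\theta,\beta)=\mu_*$, so that the
central slice of $P_{\theta,\beta}$ is as heavy as the heaviest slice of $h$.
For $y\in\R$ and $0\le q\le\mu_*$ set
\[
t(y)=\theta\Big(\frac{\mu(y)}{\mu_*}\Big)^{\frac1{n+1}},\qquad
g(q)=\theta\sqrt{1-\Big(\frac{q}{\mu_*}\Big)^{\frac2{n+1}}}.
\]
Then
\begin{equation}\label{pyth}
\mu(y)=M_{n-1}(t(y),\beta),\qquad\theta^2=t(y)^2+g(\mu(y))^2.
\end{equation}
For $|y|<\theta/\beta$ the slice of $P_{\theta,\beta}$ at $y$ is the
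$(n-1)$-dimensional droplet with contact slope $\sqrt{\theta^2-\beta^2y^2}$ and
curvature $\beta$. By \eqref{mass} its mass exceeds $q$ exactly when
$|y|<g(q)/\beta$. Fubini's theorem thus yields
\begin{equation}\label{layer}
\frac2\beta\int_0^{\mu_*}g(q)\,dq=M_n(\theta,\beta)
=\Big(\frac\kappa\beta\Big)^{n+1}\int_{\R^n}h.
\end{equation}
Using \eqref{pyth} we split the energy as $J_\theta(h)=A+B$, where
\[
A=\int_{\R^n}|\nabla'h|^2+t^2\,\chi\{h>0\},\qquad
B=\int_{\R^n}|\p_yh|^2+g(\mu)^2\,\chi\{h>0\}.
\]

\medskip\noindent\emph{Along the slices:}
By (S1) and \eqref{pyth}, the induction hypothesis with parameters $t(y)$ and
$\beta$ applies to almost every slice with $\mu(y)>0$. Almost every other slice
vanishes. Hence
\begin{equation}\label{along}
A=\int_\R J_{t(y)}\big(h(\cdot,y)\big)\,dy\ge\int_\R2n\beta\,\mu(y)\,dy
=2n\beta\int_{\R^n}h.
\end{equation}

\medskip\noindent\emph{Across the slices:}
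Completing the square and using (S2) and (S1), we get
\begin{equation}\label{square}
B-\int_{\{h>0\}}\big(|\p_yh|-g(\mu)\big)^2
=2\int_{\R^n}g(\mu)\,|\p_yh|\ge2\int_\R g(\mu)\,|\mu'|\,dy.
\end{equation}
The last integral is the total variation of $y\mapsto\int_0^{\mu(y)}g$. This
function rises from $0$ to $\int_0^{\mu_*}g$ and returns to $0$. By
\eqref{layer} it follows that
\begin{equation}\label{across}
B\ge4\int_0^{\mu_*}g(q)\,dq=2\,\frac{\kappa^{n+1}}{\beta^n}\int_{\R^n}h.
\end{equation}
We add \eqref{along} and \eqref{across} and apply the inequality of arithmetic
and geometric means to $n$ copies of $\beta$ and one of $\kappa^{n+1}/\beta^n$:
\begin{equation}\label{amgm}
J_\theta(h)\ge2\Big(n\beta+\frac{\kappa^{n+1}}{\beta^n}\Big)\int_{\R^n}h
\ge2(n+1)\kappa\int_{\R^n}h.
\end{equation}
This is \eqref{keyineq}.

\medskip\noindent\emph{Equality:}
Suppose that equality holds in \eqref{keyineq}. Then $\beta=\kappa$ by
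\eqref{amgm}, and \eqref{along} and \eqref{across} are equalities. By the
induction hypothesis, almost every slice with $\mu(y)>0$ is a translate of
$P_{t(y),\kappa}$. Such a slice has height $t(y)^2/(2\kappa)$, and $t$ is
continuous with maximum $\theta$. Therefore
$\operatorname{ess\,sup}h=\theta^2/(2\kappa)$. Moreover, \eqref{Pfunction} and
\eqref{square} show that almost everywhere on $\{h>0\}$
\[
|\nabla'h|^2+2\kappa h=t^2,\qquad|\p_yh|^2=g(\mu)^2.
\]
Adding these and using (S2) on $\{h=0\}$, we obtain
\begin{equation}\label{eikonal}
|\nabla h|^2\le\theta^2-2\kappa h\qquad\text{almost everywhere in }\R^n.
\end{equation}
In particular $h$ is Lipschitz by (S3), so it attains its maximum
$\theta^2/(2\kappa)$ at some point $x_0$. For $\delta>0$ the function
$v=\sqrt{\delta+\theta^2-2\kappa h}$ satisfies
$|\nabla v|=\kappa|\nabla h|/v\le\kappa$ by \eqref{eikonal}. Hence
$v(x)\le\sqrt\delta+\kappa|x-x_0|$, and $\delta\to0$ gives
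\[
\theta^2-2\kappa h(x)\le\kappa^2|x-x_0|^2.
\]
As $h\ge0$, this means $h\ge P_{\theta,\kappa}(\cdot-x_0)$. The two functions
have the same mass, so they coincide.
\end{proof}

\section{Existence and uniqueness of minimizers}

We can now prove the theorem of Jachalski et al.~\cite{JHKPW}, with an explicit
threshold between small and large masses.

\begin{theorem}[Minimizers of the sharp-interface energy]\label{main}
Let $\Omega=B_R\subset\R^n$, $n\ge1$, and $m_1,m_2>0$. Define
\[
s=\min\bigg\{R,\Big(\frac{(n+2)m_2}{\omega_n\theta_0}\Big)^{\frac1{n+1}}\bigg\},
\qquad\alpha=\frac{(n+2)m_2}{2\omega_ns^{n+2}},\qquad
d=\frac1{|\Omega|}\Big(m_1+\frac{m_2}{\sigma+1}\Big),
\]
and $\zeta(x)=\alpha(s^2-|x|^2)^+$. The minimizers of $E_\infty$ in $X$ are
exactly the pairs
\begin{equation}\label{lens}
h_1=d-\frac1{\sigma+1}\,\zeta(\cdot-x_0),\qquad
h_2=d+\frac\sigma{\sigma+1}\,\zeta(\cdot-x_0),\qquad|x_0|\le R-s.
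\end{equation}
Let $m_c=\omega_n\theta_0R^{n+1}/(n+2)$. If $m_2\le m_c$, the gradients taken
from inside the lens satisfy the Neumann triangle condition
\begin{equation}\label{neumann}
\sigma|\nabla h_1|^2+|\nabla h_2|^2=2\phim\qquad\text{at }|x-x_0|=s.
\end{equation}
If $m_2>m_c$, then $s=R$ and $x_0=0$, and the left-hand side of \eqref{neumann}
exceeds $2\phim$.
\end{theorem}

\begin{proof}
By \eqref{change}--\eqref{constraints} a minimizer has $w=d$, and it remains to
minimize $J_{\theta_0}(h)$. Put $\kappa=2\alpha$ and $\theta=2\alpha s$. Then
$\zeta=P_{\theta,\kappa}$ has mass $m_2$ by \eqref{mass}, and
$\theta=(n+2)m_2/(\omega_ns^{n+1})$. Thus $\theta=\theta_0$ if $m_2\le m_c$,
whereas $\theta>\theta_0$ and $s=R$ if $m_2>m_c$. For every $h$ satisfying
\eqref{constraints} we have
\begin{equation}\label{compare}
J_{\theta_0}(h)-J_{\theta_0}(\zeta)=\big[J_\theta(h)-J_\theta(\zeta)\big]
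+(\theta^2-\theta_0^2)\big(|B_s|-|\{h>0\}|\big).
\end{equation}
The last term is zero for $m_2\le m_c$. For $m_2>m_c$ it is non-negative, since
$\{h>0\}\subset B_R=B_s$. By Proposition~\ref{key} the square bracket is
non-negative and vanishes only for translates of $\zeta$, for which the last
term vanishes too. The minimizers are therefore the translates
$\zeta(\cdot-x_0)$ that belong to $H^1_0(B_R)$, that is, those with
$|x_0|\le R-s$. This proves \eqref{lens}.

By \eqref{squares} the left-hand side of \eqref{neumann} equals
$\sigma\theta^2/(\sigma+1)=2\phim\,\theta^2/\theta_0^2$, which gives the
remaining assertions.
\end{proof}

The extension in \cite{JHKPW} to an arbitrary tension outside the lens follows
at once.

\begin{corollary}
Let $\sigma'>0$. The minimizers in Theorem~\ref{main} do not change if, on
$\{h_1=h_2\}$, the integrand of \eqref{Einf} is replaced by
$\frac{\sigma'}2|\nabla h_1|^2$.
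\end{corollary}

\begin{proof}
On this set $\nabla h=0$ and $\nabla h_1=\nabla w$ almost everywhere. So
\eqref{split} remains valid if $|\nabla w|^2$ is given the weight $\sigma'/2$
there. The first term is still non-negative and vanishes exactly for constant
$w$.
\end{proof}

\begin{remark}
Let $m_2\le m_c$ and $c=\theta_0^2/2$. The outward slopes of $h_1$ and $h_2$ at
the rim are $\sqrt{2c}/(\sigma+1)$ and $-\sigma\sqrt{2c}/(\sigma+1)$ in every
dimension, and
\[
s=\Big(\frac{9m_2^2}{8c}\Big)^{1/4},\quad
\alpha=\Big(\frac{2c^3}{9m_2^2}\Big)^{1/4}\quad(n=1),\qquad
s=\Big(\frac{8m_2^2}{\pi^2c}\Big)^{1/6},\quad
\alpha=\Big(\frac{\pi c^2}{8m_2}\Big)^{1/3}\quad(n=2).
\]
These are the values in \cite{JHKPW}, except that the arXiv version prints
$2m_2$ in place of $8m_2$ in the last formula.
\end{remark}

\begin{remark}
The Saint-Venant inequality is a consequence of Proposition~\ref{key}. Let $D$
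be a bounded open set with $|D|=|B_s|$, and let $h\in H^1_0(D)$ be non-negative
and not zero. Let $P$ be the droplet with radius $s$ and the same mass as $h$.
Since $|\{h>0\}|\le|B_s|$, \eqref{keyineq} gives
$\int|\nabla h|^2\ge\int|\nabla P|^2$. Thus the torsional rigidity
$\sup_h(\int h)^2/\int|\nabla h|^2$ of $D$ is at most that of $B_s$.
\end{remark}

\section*{Discussion and Outlook}

We determined the minimizers of the sharp-interface two-layer energy by
comparing every admissible state directly with a parabolic lens. The contact
angles are read off from the result, so that no variation of the free boundary
and no regularity of the wetted set is needed.

For small masses the shape of the container plays no role. If a bounded
Lipschitz domain contains a ball of radius
$((n+2)m_2/(\omega_n\theta_0))^{1/(n+1)}$, the same proof shows that the
minimizers are the lenses of this radius that fit into it. The argument does
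not describe a lens that is pressed against the wall of a container other than
a ball. It would also be interesting to know whether the non-negative terms
dropped in \eqref{along}--\eqref{amgm} give an equally elementary estimate for
the distance of an almost minimizing state from the family \eqref{lens}.

\end{document}
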